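\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Nb}{{\cal N}}
\newcommand{\MB}[2]{\{\!\{#1,#2\}\!\}}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\begin{center}
{\LARGE Exact Quantum Nambu Dynamics\\[2mm] of Maximally Superintegrable Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On the two-sphere, Nambu's quantum bracket of the three invariants reproduces Moyal's equation of motion. The maximal brackets known for higher spheres and for hydrogen give only a time derivative entwined with invariants, plus a remainder. It is shown here that both defects can be removed for every regular maximally superintegrable quantum system: Moyal's equation is a series of maximal Nambu brackets of invariants, globally and to all orders in $\hbar$. Finite sums are rigid. For a compact $\sigma$-model in $N$ dimensions, a finite sum with analytic entries that obeys the Leibniz rule can only generate, classically, the flow of $H^{N/2}$. Such sums are given in closed form for $S^3$ and all even spheres.
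\end{abstract}

\section{Introduction}

A system with $N$ degrees of freedom is maximally superintegrable when it has $2N-1$ independent invariants. These fix its trajectories, so its classical evolution is proportional to a Jacobian with $2N$ entries, the maximal Nambu Bracket (NB) \cite{nambu,takhtajan,classical}. Nambu proposed to quantize the Jacobian as a fully antisymmetrized product, the Quantum Nambu Bracket (QNB). A time derivative, however, obeys the Leibniz rule, and a QNB generally does not. This difficulty has led to quantizations of a quite different, abelian, kind \cite{dfst}.

Curtright and Zachos \cite{cz} tested the QNB against the Moyal Bracket $\MB{k}{H_{qm}}=dk/dt$ of phase-space quantization. On $S^2$ they found exact agreement,
\begin{equation}
[k,L_x,L_y,L_z]_\star=-2\hbar^2\,\frac{dk}{dt}. \label{two}
\end{equation}
On $S^3$ they found instead
\begin{equation}
[k,P_1,L_{12},P_2,L_{23},P_3]_\star=3i\hbar^3\frac{d}{dt}(P_2\star k+k\star P_2)+{\cal Q}, \label{old}
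\end{equation}
with a remainder ${\cal Q}=O(\hbar^5)$. Their later work extended this entwined form to $S^N$, oscillators and hydrogen \cite{cz2,cz3,hydrogen}. The remainder can be nonzero even for conserved $k$ \cite{cz2}, and formally inverting the entwinement leads outside the class of QNBs \cite{membranes}.

Two general unentwined formulas are also due to these authors \cite{cz,cz2,cz3}. Symplectic traces give maximal brackets, but their entries $q,p$ are not conserved. The sums $f_{abc}[k,Q_a,Q_b,Q_c]$ have conserved entries and equal commutators with a quadratic Casimir invariant, but they are maximal only for $N=2$.

The main result of this paper is that maximal rank, conserved entries and exactness are compatible for all $N$. Under the regularity conditions stated in Section 6, every maximally superintegrable quantum system satisfies
\begin{equation}
\frac{dk}{dt}=\frac{1}{N!\,(i\hbar)^N}\sum_{j=0}^\infty\Bigl(\sum_\alpha\,[k,I^{j\alpha}_1,\dots,I^{j\alpha}_{2N-1}]_\star\Bigr). \label{main}
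\end{equation}
The $I$s are globally defined quantum invariants, independent of $k$ and regular as $\hbar\to0$. The $j$th term contributes at $O(\hbar^j)$. No Lie symmetry is assumed.

Section 2 identifies the mechanism behind (\ref{two}). Sections 3 and 4 use it to find finite, remainder-free identities for $S^3$ and the even spheres, which generate evolution by a function of the hamiltonian. Section 5 proves that the classical limit of this function is forced. In particular, no finite sum with analytic entries can replace (\ref{main}) on any sphere beyond $S^2$. Equation (\ref{main}) is proved in Section 6, using two local brackets evaluated in the Appendix.

\section{Cycles and $S^2$}

Put $\nu=i\hbar$ and $n=2N-1$, with $N\ge2$. Products of quantum observables are $\star$-products, with the $\star$ suppressed. A {\em chain} $c$ is a sum of wedge products $x_1\wedge\dots\wedge x_n$ of observables. Write $[c]$ and $[k,c]$ for the corresponding sums of the antisymmetrized products $[x_1,\dots,x_n]$ and $[k,x_1,\dots,x_n]$.

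Following Rosset \cite{rosset}, introduce Grassmann parameters $\xi^a$ and $\theta=\xi^ax_a$. An expression of degree $n$ in the $\xi$s will stand for its coefficient of $\xi^1\cdots\xi^n$, summed over the terms of $c$. Then $[c]=\theta^n$, and
\begin{equation}
[k,c]=\sum_{m=0}^{n}(-1)^m\,\theta^mk\,\theta^{n-m}
=\sum_{i+j=N-1}\theta^{2i}\,[k,\theta]\,\theta^{2j}. \label{res}
\end{equation}
This vanishes if $k$ is constant, and hence, by antisymmetry, if any entry is. Since
\begin{equation}
\theta^2=\nu F+O(\nu^2),\qquad F\equiv\tfrac12\xi^a\xi^b\{x_a,x_b\},
\end{equation}
the normalized bracket
\begin{equation}
\Nb_c\,k\equiv\frac{[k,c]}{N!\,\nu^N}=\frac{F^{N-1}\{k,\theta\}}{(N-1)!}+O(\nu) \label{norm}
\end{equation}
has a classical limit. That limit is a Pfaffian of Poisson Brackets (PBs), which is the classical NB \cite{cz3}.

The departure of $[k,c]$ from a commutator is controlled by the Lie algebra boundary,
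\begin{equation}
\partial(x_1\wedge\dots\wedge x_n)=\sum_{i<j}(-1)^{i+j+1}[x_i,x_j]\wedge x_1\cdots\widehat{x}_i\cdots\widehat{x}_j\cdots x_n .
\end{equation}
For a chain of any length, let $T_m(c)$ be the antisymmetrized product of its entries, with $k$ inserted after the $m$th factor. In $T_m(\partial c)$, the merged pair occupies the $i$th place with sign $(-1)^{i-1}$. It lies to the left of $k$ precisely when $i\le m$. Thus
\begin{equation}
T_m(\partial c)=\sum_{i=1}^{m}(-1)^{i-1}\,T_{m+1}(c)+\sum_{i=m+1}^{n-1}(-1)^{i-1}\,T_m(c),
\end{equation}
which equals $T_{m+1}(c)-T_m(c)$ for odd $m$. Pairing the interior terms of (\ref{res}) gives, in any associative algebra,
\begin{equation}
[k,c]=\bigl[k,[c]\bigr]+T_1(\partial c)+T_3(\partial c)+\dots+T_{n-2}(\partial c). \label{cycle}
\end{equation}
Hence {\em the QNB with a cycle, $\partial c=0$, is an ordinary commutator}. It then obeys the Leibniz rule, and with it the Fundamental Identity.

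For $S^2$, the chain $c=L_x\wedge L_y\wedge L_z$ is a cycle with $[c]=2\nu H_{qm}$, and (\ref{two}) follows. The sums $f_{abc}[k,Q_a,Q_b,Q_c]$ of \cite{cz2,cz3} are likewise instances of $n=3$. Links between antisymmetrized products and Lie algebra cohomology go back to Kostant \cite{kostant}; see also \cite{multi}.

\section{The Chiral Model on $S^3$}

Normalize the commuting left and right charges by $[L_a,L_b]=\nu\epsilon_{abc}L_c$ and $[R_a,R_b]=\nu\epsilon_{abc}R_c$. Define
\begin{equation}
W^2=L_aL_a=R_aR_a=\tfrac12H_{qm},\qquad M_{ab}=W^{-1}L_aR_b .
\end{equation}
The positive $\star$-root $W$ exists as a formal series for $H>0$, and commutes with all the charges. The calculation below also holds for Hilbert space operators, with $M_{ab}=0$ on the ground state.

Let $\lambda_a=\frac12\epsilon_{acd}L_c\wedge L_d$ and $\rho_b=\frac12\epsilon_{bcd}R_c\wedge R_d$, and consider $A=M_{ab}\wedge\lambda_a\wedge\rho_b$. In $\partial A$, the commutators involving $M$ contribute with coefficient $2\nu$, and the others with $-\nu$, so
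\begin{equation}
\partial A=\nu\,(M_{ab}\wedge L_a\wedge\rho_b+M_{ab}\wedge R_b\wedge\lambda_a).
\end{equation}
The triple products needed in (\ref{cycle}) are
\begin{equation}
[L_a\wedge\rho_b]=\nu WM_{ab},\quad [M_{ab}\wedge\rho_b]=3\nu WL_a,\quad
\epsilon_{bcd}[M_{ab},L_a,R_d]=2\nu WR_c ,
\end{equation}
and their mirror images. With $k'\equiv[k,W]$, the first term of $\partial A$ contributes
$\nu^2(M_{ab}k'M_{ab}-3L_ak'L_a+2R_ak'R_a)$ to $T_1+T_3$. The second contributes the same with $L\leftrightarrow R$. In $[A]$, each of the five positions of $M$ contributes $2\nu^2W^3$, by $\epsilon_{acd}L_cL_d=\nu L_a$ and $\epsilon_{acd}L_cL_aL_d=-\nu W^2$. Therefore
\begin{equation}
[k,A]=10\nu^2[k,W^3]+\nu^2\bigl(2M_{ab}k'M_{ab}-L_ak'L_a-R_ak'R_a\bigr). \label{A}
\end{equation}

The unwanted term is itself a sum of maximal brackets. If $W$ is the first entry of a chain and $\theta$ is built from the other four, (\ref{res}) becomes $k'\theta^4+\theta^2k'\theta^2+\theta^4k'$. For the entries $L_c,L_d,M_{cb},M_{db}$, the relations $[M_{cb},M_{db}]=\nu\epsilon_{cde}L_e$ and $[L_c,M_{db}]=\nu\epsilon_{cde}M_{eb}$ give
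\begin{equation}
\theta^2k'\theta^2=4\nu^2\bigl(L_ak'L_a-M_{ab}k'M_{ab}\bigr).
\end{equation}
Replacing $k'$ by $1$ shows that $\theta^4=0$. Adding this bracket and its mirror image to four times (\ref{A}) yields
\begin{multline}
\epsilon_{acd}\epsilon_{bef}[k,M_{ab},L_c,L_d,R_e,R_f]
+[k,W,L_c,L_d,M_{cb},M_{db}]\\
+[k,W,R_c,R_d,M_{ac},M_{ad}]
=-40\hbar^2\,\bigl[k,(H_{qm}/2)^{3/2}\bigr]. \label{three}
\end{multline}
Unlike (\ref{old}), this is an $SO(4)$-invariant derivation with no remainder, and it annihilates every conserved quantity.

\section{$S^N$}

On even spheres the angular momenta $L_{AB}$ of $SO(N+1)$ suffice. Take
\begin{equation}
C_N=L_{A_1A_2}\wedge L_{A_2A_3}\wedge\dots\wedge L_{A_{2N-1}A_1}.
\end{equation}
Invariant chains of a compact Lie algebra are cycles \cite{ghv}. So $[k,C_N]$ is the commutator with the Casimir invariant $[C_N]$. Its eigenvalues are generalized Dynkin indices divided by dimensions, as in \cite{am}, and can be found directly.

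Let $d_l$ be the dimension of the space of harmonics of degree $l$, and ${\rm tr}_l$ the trace on it. The characters are generated by
\begin{equation}
\sum_lt^l\,{\rm tr}_l\,e^x=(1-t^2)\exp\sum_{j\ge1}\frac{t^j}{j}\,{\rm tr}_1e^{jx},
\end{equation}
whence
\begin{equation}
{\rm tr}_l\,x^N=\Bigl(\sum_{j=1}^lj^{N-1}d_{l-j}\Bigr){\rm tr}_1x^N+\hbox{products of traces}.
\end{equation}
Polarize this identity, and evaluate it on $(\theta,\theta^2,\dots,\theta^2)$, all of which take values in the Lie algebra. The left side becomes ${\rm tr}_l\,\theta^{2N-1}$. Each product of traces contains a factor ${\rm tr}_1\theta^{2m}$, which vanishes by cyclicity.

It remains to consider ${\rm tr}_1[C_N]$. Up to a nonzero factor, this is the squared norm of the form ${\rm tr}_1\theta^{2N-1}$, the transgression of ${\rm tr}_1x^N$. Transgression annihilates only decomposable invariant polynomials \cite{ghv}, and ${\rm tr}_1x^N$ is indecomposable on $so(N+1)$ when $N$ is even. Consequently, for all even $N$,
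\begin{equation}
[k,L_{A_1A_2},L_{A_2A_3},\dots,L_{A_{2N-1}A_1}]=\kappa_N\,\nu^{N-1}\,[k,h_N], \label{even}
\end{equation}
where $\kappa_N$ is a nonzero number and $h_N$ has the spectrum
\begin{equation}
h_N(l)=\hbar^N\sum_{j=1}^{l}j^{N-1}\,\frac{d_{l-j}}{d_l}. \label{spec}
\end{equation}

As an invariant differential operator of order $N$, $h_N$ is a polynomial of degree $N/2$ in $H_{qm}$, whose spectrum is $\hbar^2l(l+N-1)/2$. Since $d_l$ is a product of positive linear factors in $l$, the ratios $d_{l-j}/d_l$ increase with $l$. Thus (\ref{spec}) is strictly increasing, and $h_N$ has the same eigenspaces as $H_{qm}$.

For example, $h_2=H_{qm}/3$ and $h_4=H_{qm}(2H_{qm}+3\hbar^2)/70$, so that on $S^4$
\begin{equation}
[k,C_4]=\frac{\kappa_4\hbar^4}{70}\,\frac{d}{dt}\bigl(2H_{qm}k+2kH_{qm}+3\hbar^2k\bigr).
\end{equation}

\section{The Time Scale of Finite Sums}

Equations (\ref{two}), (\ref{three}) and (\ref{even}) all generate $H^{N/2}$ in the classical limit. This power follows from scaling alone.

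Consider a connected real-analytic phase space with a dilation field $Y$, that is, ${\cal L}_Y\omega=\omega$. Then
\begin{equation}
Y\{f,g\}=\{Yf,g\}+\{f,Yg\}-\{f,g\}. \label{dil}
\end{equation}
Let $I$ be a proper map to $(0,\infty)$ with connected level sets and $YI=I$, and let $H=H(I)$ with $H'\ne0$. For a $\sigma$-model on a compact connected manifold, $Y=p\cdot\partial_p$ and $I=\sqrt{2H}$. For oscillators, $I=H$.

{\em Let $c$ be a finite chain of quantum invariants, regular in $\hbar$, whose classical limits are real analytic. If $\Nb_c$ obeys the Leibniz rule, then}
\begin{equation}
\lim_{\hbar\to0}\Nb_c\,k={\rm const}\cdot\{k,I^N\}. \label{rigid}
\end{equation}

To prove this, use (\ref{res}) to write $N!\,\nu\,\Nb_ck$ as a finite sum $\sum a_\alpha kb_\alpha$. The classical limit of $\sum a_\alpha(x)b_\alpha(y)$, a function of two phase-space points, is
\begin{equation}
K(x,y)=\sum_{i+j=N-1}F(x)^i\bigl(\theta(y)-\theta(x)\bigr)F(y)^j. \label{K}
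\end{equation}
Locally, the $\star$-product may be taken to be Moyal's, and every derivation is a Moyal Bracket with some function \cite{fedosov}. In the expansion of $a\star k\star b$ at $x$, consider the terms with as many derivatives on $k$ as powers of $\nu$. Their coefficients are the Taylor coefficients in $\varepsilon$ of the classical product $a(x+\varepsilon)b(x-\varepsilon)$.

The Leibniz rule therefore makes $K$ agree locally with a difference $h(y)-h(x)$, to infinite order on the diagonal. By analyticity, the mixed derivatives $\partial_x\partial_yK$ vanish everywhere. So, globally,
\begin{equation}
K(x,y)=h(y)-h(x),\qquad dh=NF^{N-1}d\theta . \label{h}
\end{equation}
By (\ref{norm}), the classical limit of $\Nb_ck$ is $\{k,h\}/N!$. Every maximal classical NB of invariants generates motion along the trajectories. Hence $dh$ is proportional to $dI$, and $h$ is a function of $I$.

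Now let $\langle\,\cdot\,\rangle$ be the normalized Liouville average over a level set of $I$, so that $\langle Yf\rangle=I\,d\langle f\rangle/dI$. The odd derivation $D=\xi^a\{x_a,\cdot\,\}$ satisfies
\begin{equation}
\langle Df\rangle=0,\qquad D\theta=2F,\qquad DF=0,\qquad YF=DY\theta-F .
\end{equation}
The first relation holds because the flow of an invariant preserves each level set and its measure. The third is the Jacobi identity, and the fourth is (\ref{dil}). Define
\begin{equation}
\varphi=\langle\theta F^{N-1}\rangle,\qquad \psi=\langle F^{N-1}Y\theta\rangle .
\end{equation}

There are two ways to compute $I\varphi'$. First, $2\langle F^i\rangle=\langle D(\theta F^{i-1})\rangle=0$ for $i\geq1$. Averaging (\ref{K}) over $x$ and $y$ separately thus gives $h=\varphi+{\rm const}$. Evaluating $dh$ in (\ref{h}) on $Y$ and averaging, one finds
\begin{equation}
I\varphi'=N\psi .
\end{equation}
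Second, $\langle D(\theta F^{N-2}Y\theta)\rangle=0$ gives $\langle\theta F^{N-2}DY\theta\rangle=2\psi$. Direct differentiation of $\varphi$ then yields
\begin{equation}
I\varphi'=\psi+(N-1)(2\psi-\varphi).
\end{equation}
Together these force $\psi=\varphi$ and $I\varphi'=N\varphi$, which proves (\ref{rigid}).

For a compact $\sigma$-model, then, a finite analytic sum can equal $dk/dt$ only when $N=2$. For oscillators with $N\geq2$, it never can. Moreover, if the entries are polynomial in the momenta, so is $h$, by (\ref{K}) and (\ref{h}). But $(g^{ab}p_ap_b)^{N/2}$ is not a polynomial for odd $N$. Combined with (\ref{even}), this settles the polynomial case: {\em on $S^N$, a finite sum of maximal QNBs of polynomial invariants can be a derivation with nonzero classical limit if and only if $N$ is even.} The nonpolynomial entries in (\ref{three}) were unavoidable.

\section{Maximal Superintegrability and Moyal's Equation}

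The obstruction just found compares $K$ at distant points, whereas a formal $\star$-product sees only its Taylor series on the diagonal. This leaves room for (\ref{main}).

Let the phase space, or an invariant open region of it, carry a formal bidifferential $\star$-product and a hamiltonian $H_{qm}=H+O(\hbar)$. Call the system {\em regular maximally superintegrable} if:
\begin{itemize}
\item[(i)] its trajectories are the fibers of a submersion onto $B=X\times(E_1,E_2)$, whose last coordinate is $H$, and $X$ has a finite good cover (as it does if compact);
\item[(ii)] over a neighborhood of each point of $B$ there are $2N-1$ quantum invariants whose classical limits have independent differentials.
\end{itemize}
Spheres and isotropic oscillators at positive energy qualify. So does hydrogen at negative energy and nonzero angular momentum.

{\em For every such system there are chains $c_0,c_1,\dots$ of globally defined smooth quantum invariants, each a locally finite sum free of negative powers of $\hbar$, such that}
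\begin{equation}
\Nb_{c_j}=O(\hbar^j),\qquad \sum_{j\geq0}\Nb_{c_j}k=\MB{k}{H_{qm}}\quad\hbox{\em for all }k. \label{thm}
\end{equation}
This is the precise form of (\ref{main}). The proof grades the possible errors, and shows that the leading error can always be cancelled by further maximal brackets.

\paragraph{Frames.}
Near any point there are canonical coordinates $Q_1,P_1,\dots,Q_{N-1},P_{N-1},\tau,E$ with $E=H$. After a local equivalence, $\star$ is the Moyal product in these coordinates \cite{fedosov}. Write $\delta_bk\equiv\MB{k}{b}$. A term $\nu^rf$ in $H_{qm}-E$ is removed by the automorphism $\exp(\nu^r\delta_g)$ with $\partial_\tau g=f$. So one may arrange $H_{qm}=E$ to all orders. Call the result a {\em frame}. In a frame, the quantum invariants are the series depending only on $z=(Q,P,E)$, and $z$ is a chart of $B$.

These local invariants extend along whole trajectories. Indeed, symmetrized $\star$-polynomials $f$ in the invariants of (ii) are invariants. At each order in $\hbar$ they depend on $f$ through a differential operator, so the construction extends to all smooth $f$. By induction on the order, every invariant in a small frame arises from a unique series $f$. Those with compact support in the chart then extend by zero to the entire phase space.

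\paragraph{Weights.}
Both $\Nb_c$ and $d/dt$ have the form $k\mapsto\nu^{-1}\sum a\,k\,b$, with $a,b$ invariants. In a frame, such an operator is a sum of terms
\begin{equation}
\nu^r\phi(z)\,\partial^\beta,\qquad \partial=(\partial_Q,\partial_P,\partial_\tau),\qquad|\beta|\le r+1 .
\end{equation}
Adapting Fedosov's grading \cite{fedosov}, give this term the weight $w=2r-|\beta|+2$. In every frame, the operator $\nu^{m+s-1}a\,\delta_{b_1}\cdots\delta_{b_s}$ starts at weight $2m+s$. Its leading part is encoded in the {\em symbol} $\nu^m a\,db_1\cdots db_s$, a symmetric tensor on $B$ built from the classical limits. With coordinates for the $b$s, these operators produce all possible leading parts. Hence the leading weight and the symbol do not depend on the frame.

Consider the error $\Phi=\Nb_c-d/dt$ of any chain of invariants. It annihilates constants. It is also odd under integration by parts, which exchanges $a$ with $b$ and so reverses the sign of (\ref{res}). The same two properties hold for $\Nb_c$ alone. Integration by parts multiplies a symbol of rank $s$ by $(-1)^s$, so only odd ranks occur, and the leading weight is odd, say $w=2j+1$. Terms with $|\beta|\ge2$ then have $r>j$, and
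\begin{equation}
\Phi=\nu^jZ+O(\nu^{j+1}), \label{Z}
\end{equation}
where the vector field $Z$ represents the rank-one part of the symbol. Dropping its $\partial_\tau$ component leaves a field $\bar Z$ on $B$. This is tangent to the symplectic manifolds $X_E=X\times\{E\}$.

\paragraph{Available corrections.}
Write $(u,v)=(Q_1,P_1)$, and let $\chi(z)$ have compact support in a chart. Three kinds of chains of invariants will be used.
\begin{itemize}
\item[(a)] For each odd $s\geq3$, there is a chain whose $\Nb$ starts at weight $s$, with symbol $\chi\,(du)^s$.
\item[(b)] There is a chain whose $\Nb$ starts at weight 5, with $\bar Z={\rm div}(\chi\,\partial_u\wedge\partial_v)$.
\item[(c)] For any function $g$ on $B$, there is a chain whose $\Nb$ starts at weight 1, with classical limit $g\,\partial_\tau$.
\end{itemize}
The first two are constructed in the Appendix. For (c), note that the classical NB of invariants is $\pm\det(\partial x/\partial z)\,\partial_\tau$. The top form $g\,dE\wedge dQ_1\wedge dP_1\wedge\cdots$ is globally defined on $B$, and is exact, by integration in $E$. A partition of unity writes a primitive as a locally finite sum $\sum x_1\,dx_2\wedge\dots\wedge dx_n$. Promoting the $x$s to quantum invariants gives the chain.

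\paragraph{Absence of a global obstruction.}
Chains (b) supply only divergences of bivectors, and only for $j\ge2$. No other $\bar Z$ occurs, for the following reasons.

For $j=0$ or $1$, in fact $\bar Z=0$. In a frame, $\nu\to-\nu$ reverses the order of products, and reversing $2N$ entries has sign $(-1)^N$. So the normalized bracket of $\nu$-independent functions is even in $\nu$. The terms of order $\nu^0$ and $\nu^1$ in $\Nb_c$ are therefore sums of classical NBs of invariants, and these are multiples of $\partial_\tau$.

For general $j$, fix $E$. The invariants modulo the central element $H_{qm}-E$ form a $\star$-algebra on $X_E$, which in each frame is the Moyal algebra of $(Q,P)$. On compactly supported elements it has a trace, $\tr a=\int a\,{\rm vol}+O(\hbar)$ \cite{fedosov}. The operator $\Phi$ descends to this algebra, where $d/dt$ acts as zero.

Let $\gamma$ be a closed one-form of compact support on $X_E$, and let $k$ be its local primitive, defined up to a constant. Then $\Phi k$ and the derivation $\delta=[k,\cdot\,]$ are globally defined and compactly supported. Also $\tr\delta a=0$ for every $a$, because a partition of unity splits $\delta a$ into true commutators. By (\ref{res}) and cyclicity,
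\begin{equation}
\tr[k,c]=N\,\tr\bigl(\theta^{2N-2}\,\delta\theta\bigr)=\frac{N}{2N-1}\,\tr\delta\bigl(\theta^{2N-1}\bigr)=0 .
\end{equation}
The leading order of $\tr\Phi k=0$ reads $\int\gamma(\bar Z)\,{\rm vol}=0$. As $\gamma$ is arbitrary, Poincar\'e duality makes $\iota_{\bar Z}{\rm vol}$ exact. Equivalently,
\begin{equation}
\bar Z={\rm div}\,\Pi \label{div}
\end{equation}
for a bivector $\Pi$ on $X_E$. The \v{C}ech--de Rham construction of a primitive on a finite good cover \cite{bt} uses only integrations, a partition of unity and finite-dimensional linear algebra. So $\Pi$ may be chosen smooth in $E$.

\paragraph{Induction.}
Start from $c=0$, whose error has weight 1. Suppose the error has weight at least $2j+1$. Its symbol at that weight is removed in three steps.

First, if $j\ge2$, decompose $\Pi$ in (\ref{div}) into a locally finite sum of terms $\chi\,\partial_u\wedge\partial_v$. This is possible because the bivectors of symplectic planes span all bivectors, and linear canonical transformations fixing $E$ take frames to frames. Subtracting $\nu^{j-2}$ times the corresponding chains (b) sets $\bar Z=0$.

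Second, $Z$ now has the form $g\,\partial_\tau$, and is cancelled by $\nu^j$ times a chain (c).

Third, the remaining symbol has odd ranks $3\le s\le2j+1$. Any linear function of $z$ not proportional to $E$ can serve as $u$ in some frame, and the $s$th powers of such functions span the symmetric tensors of rank $s$. So these terms are cancelled by $\nu^{(2j+1-s)/2}$ times chains (a), which contribute nothing else at this weight.

Let $c_j$ be the sum of these corrections. The new error has weight greater than $2j+1$, hence at least $2j+3$. By (\ref{Z}), $\Nb_{c_j}=O(\hbar^j)$, and the error after this stage is $O(\hbar^{j+1})$. This proves (\ref{thm}).

\section{Conclusions}

The agreement between the Nambu and Moyal brackets found in \cite{cz} for $S^2$ extends to every regular maximally superintegrable quantum system, once sums of maximal brackets are admitted. The entwinement and the remainder in formulas such as (\ref{old}) come from the choice of entries. Nambu's product itself needs no modification.

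The series (\ref{main}) is formal in $\hbar$, and the smallness of its later terms relies on cancellations within each $c_j$. Convergence at a numerical value of $\hbar$ is not claimed. The finite formulas (\ref{three}) and (\ref{even}), by contrast, are identities of Hilbert space operators. They run on the only classical time scale that (\ref{rigid}) allows, and this coincides with physical time only for $N=2$. For odd spheres with $N\ge5$, polynomial entries have been excluded, but the existence of a finite nonpolynomial formula like (\ref{three}) is left open.

\section*{Appendix}

The chains (a) and (b) are built here in a single frame. Let
\begin{equation}
\Omega=Q_2\wedge P_2\wedge\dots\wedge Q_{N-1}\wedge P_{N-1},
\end{equation}
which is empty for $N=2$. If $g$ is a chain of three functions of $(u,v,E)$, then
\begin{equation}
\Nb_{g\wedge\Omega}\,k=\frac{[k,g]}{2\nu^2}, \label{spect}
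\end{equation}
a variant of the symplectic traces of \cite{cz}. To check it, split $\theta=\theta_g+\theta_\Omega$. Then $\theta^2=\theta_g^2+\theta_\Omega^2$, with $\theta_\Omega^2$ constant. In (\ref{res}), the top Grassmann term needs $[k,\theta_g]$, one $\theta_g^2$, and $N-2$ factors $\theta_\Omega^2$. The last give $(N-2)!\,\nu^{N-2}$. There are $N(N-1)/2$ placements of $\theta_g^2$ on each side of the commutator, and (\ref{spect}) follows.

Identify a chain with the antisymmetric function $\det x_i(z_j)$ of several points, summed over its terms. Every antisymmetric polynomial then defines a finite chain. With $u_j,v_j$ the coordinates of $z_j$, set
\begin{gather}
\Delta=(u_1-u_3)(v_2-v_3)-(v_1-v_3)(u_2-u_3),\\
g_s=\Delta\,S,\qquad S=\sum_{j=1}^3(3u_j-u_1-u_2-u_3)^s,\qquad g_*=\Delta^3 .
\end{gather}
Both $g_s$ and $g_*$ are antisymmetric, homogeneous and translation invariant. For either one, define the finite chains
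\begin{equation}
g^\chi=\tfrac13\bigl(\chi(z_1)+\chi(z_2)+\chi(z_3)\bigr)\,g,\qquad c=g^\chi\wedge\Omega .
\end{equation}
By locality, all entries may be multiplied by a cutoff equal to 1 near the support of $\chi$, without changing $\Nb_c$. They are then global invariants.

A term $\nu^r\phi\,\partial^\beta k$ of $\Nb_ck$ has $2(N+r)$ derivatives in all. If its weight is $w$, exactly $2N-2+w$ of these fall on the entries of $c$. To evaluate it at a point, move the origin there. This leaves $g$ unchanged, and shifts the entries of $\Omega$ by constants, which drop out of the bracket. The chain now vanishes at the origin to order $2N-4+\deg g$. Hence $w\ge\deg g-2$. The terms of weight $\deg g-2$ depend only on $\chi(0)$, and those of the next weight only on $d\chi(0)$.

\paragraph{Chain (a).}
Here $\deg g_s=s+2$, so it suffices to take $\chi=1$ and use (\ref{spect}). Since $g_s$ is linear in the $v$s, only the PB term survives in the $\star$-product of its first two slots. Setting $z_3=0$,
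\begin{equation}
(\partial_{u_1}\partial_{v_2}-\partial_{v_1}\partial_{u_2})\,g_s=(s+2)S,\qquad S\big|_{u_1=u_2=u}=(2-2^s)u^s .
\end{equation}
Restoring $z_3$ gives $T_2(g_s)=-T_1(g_s)=\frac\nu2(s+2)(2^s-2)(\nu\delta_u)^sk$ for odd $s$, and $[g_s]=0$. Thus
\begin{equation}
\frac{[k,g_s]}{2\nu^2}=\tfrac12(s+2)(2^s-2)\,\nu^{s-1}\delta_u^{\,s}k .
\end{equation}
The coefficient is nonzero for $s\ge3$, and rescaling gives (a).

\paragraph{Chain (b).}
Here $\deg g_*=6$. The leading weight is odd, so it is at least 5. To find $\bar Z$ at the origin, take $\chi$ linear and $k$ one of the $Q$s or $P$s. If $k$ is an entry of $\Omega$, the bracket vanishes by antisymmetry. If $k$ is $u$ or $v$ and $\chi$ is an entry of $\Omega$, it vanishes at the origin, by the symmetry $(Q_i,P_i)\to(-Q_i,-P_i)$, $i\ge2$. In the remaining cases (\ref{spect}) applies.

Take $k=\kappa\cdot z$ and $e_i=\exp(\eta_i\cdot z)$, and let $\times$ denote the symplectic product in the $(u,v)$ plane. Put $\zeta=\eta_1+\eta_2+\eta_3$, and $a_3=\eta_1\times\eta_2$ with its cyclic permutations. Then
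\begin{equation}
\frac{[k,e_1,e_2,e_3]}{2\nu^2}=\frac2\nu\sum_{i=1}^3(\kappa\times\eta_i)\,\sinh\frac{\nu a_i}{2}\,\cosh\frac{\nu\,\eta_i\times\zeta}{2}\;e^{\zeta\cdot z}.
\end{equation}
In a plane $\sum a_i\eta_i=0$, while $a_i-a_3=O(\zeta)$. Hence $\sum a_i^3\eta_i=-2a_3^3\zeta+O(\zeta^2)$, and the coefficient of $\nu^2e^{\zeta\cdot z}$ is
\begin{equation}
-\tfrac1{12}\,a_3^3\,(\kappa\times\zeta)+O(\zeta^2). \label{four}
\end{equation}

To apply this to a chain, replace $\eta_i$ by $\partial/\partial z_i$, act on its antisymmetric function, and divide by $3!$. Then $\zeta$ generates simultaneous translations. It turns $g_*^\chi$ into $\Delta^3\,d\chi$, and its higher powers give zero. Cayley's identity $a_3\Delta^m=m(m+1)\Delta^{m-1}$ gives $a_3^3\Delta^3=144$. So (\ref{four}) yields
\begin{equation}
\bar Z=-2\,(\partial_v\chi\;\partial_u-\partial_u\chi\;\partial_v),
\end{equation}
a nonzero multiple of ${\rm div}(\chi\,\partial_u\wedge\partial_v)$. Rescaling gives (b).

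\begin{thebibliography}{99}
\bibitem{nambu} Y Nambu, Phys Rev {\bf D7} (1973) 2405.
\bibitem{takhtajan} L Takhtajan, Commun Math Phys {\bf 160} (1994) 295.
\bibitem{classical} R Chatterjee, Lett Math Phys {\bf 36} (1996) 117; C Gonera and Y Nutku, Phys Lett {\bf A285} (2001) 301.
\bibitem{dfst} G Dito, M Flato, D Sternheimer and L Takhtajan, Commun Math Phys {\bf 183} (1997) 1.
\bibitem{cz} T Curtright and C Zachos, {\em Deformation Quantization of Superintegrable Systems and Nambu Mechanics}, New J Phys {\bf 4} (2002) 83, hep-th/0205063.
\bibitem{cz2} T Curtright and C Zachos, {\em Nambu Dynamics, Deformation Quantization, and Superintegrability}, math-ph/0211021.
\bibitem{cz3} T Curtright and C Zachos, {\em Classical and Quantum Nambu Mechanics}, Phys Rev {\bf D68} (2003) 085001, hep-th/0212267.
\bibitem{hydrogen} C Zachos and T Curtright, {\em Branes, Quantum Nambu Brackets, and the Hydrogen Atom}, math-ph/0408012.
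\bibitem{membranes} C Zachos, {\em Membranes and Consistent Quantization of Nambu Dynamics}, hep-th/0306222.
\bibitem{rosset} S Rosset, Israel J Math {\bf 23} (1976) 187.
\bibitem{kostant} B Kostant, J Math Mech {\bf 7} (1958) 237.
\bibitem{multi} P Hanlon and M Wachs, Adv Math {\bf 113} (1995) 206; J A de Azc\'arraga and J C P\'erez Bueno, Commun Math Phys {\bf 184} (1997) 669.
\bibitem{ghv} W Greub, S Halperin and R Vanstone, {\em Connections, Curvature, and Cohomology}, Vol III (Academic Press, 1976), Chs V and VI.
\bibitem{am} J A de Azc\'arraga and A J Macfarlane, {\em Optimally defined Racah-Casimir operators for su(n) and their eigenvalues for various classes of representations}, math-ph/0006013.
\bibitem{fedosov} B Fedosov, {\em Deformation Quantization and Index Theory} (Akademie Verlag, 1996), Ch 5.
\bibitem{bt} R Bott and L Tu, {\em Differential Forms in Algebraic Topology} (Springer, 1982), \S\S 5, 8, 9.
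\end{thebibliography}
\end{document}
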